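# Clustering states, memory and chaos in an immune network dynamical system model with an arbitrary number of degrees of freedom

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Varela's idiotypic network model with a recognition threshold, for $N$ identical, fully connected units. Itaya and Uezu found numerically, for $N\le10$, that it has clustering states and chaos, and they interpreted the clustering states as memories. We prove results of this kind for every $N\ge3$.

One open set of parameters, independent of $N$, gives $N!/(pq)$ stable clustering states for every odd $N$, with $p=(N+1)/2$ long-pulse units and $q=(N-1)/2$ short-pulse units. For even $N$ it gives $(N-1)!$ stable cycles in which every unit alternates between the two roles. For odd $N$, a weak, temporary invasion by an antigen moves the network permanently to a clustering state of the type that removes this antigen faster. On another open set of parameters, every orbit from an open set of initial states is chaotic, with exactly $N-2$ positive Lyapunov exponents.

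## §1. Introduction

B-cells secrete antibodies, and an antibody can be recognized by antibodies of other idiotypes. Jerne [1] proposed that these recognitions organize the immune system as a network. In the model of Varela and coworkers [2], the $i$-th unit consists of antibodies with concentration $f_i$ and B-cells with concentration $b_i$:

$$
\begin{aligned}
\dot f_i&=-K_1\sigma_if_i-K_2f_i+K_3\,Mat(\sigma_i)\,b_i,\\
\dot b_i&=-K_4b_i+K_5\,Prol(\sigma_i)\,b_i+K_6 .
\end{aligned}\tag{1}
$$

The bell-shaped functions $Mat$ and $Prol$ describe maturation and proliferation. We use the version of Itaya and Uezu [3], in which an antibody is visible only above a threshold $f_0$:

$$
\sigma_i=\sum_{j\ne i}f_j\,\Theta(f_j-f_0),
$$

$$
Mat(\sigma)=\tfrac12[\tanh U(\sigma-T_{lm})-\tanh U(\sigma-T_{um})].
$$

Here $\Theta$ is the Heaviside function, and $Prol$ has the same form as $Mat$ with constants $T_{lp},T_{up}$.

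Bersini and Calenbuhr [4] observed chaos in a closed chain of three units without threshold. Oscillations and chaos in related models were examined by simulation and numerical bifurcation analysis in [5]. Itaya and Uezu [3] found *clustering states*, which are limit cycles in which identical units divide into long-pulse and short-pulse units. With a common threshold they saw these for $N=3,5,7,9$, with one more long-pulse unit than short-pulse units, and not for $N=4,6,8,10$. They also saw that an antigen can push the network toward a state that removes it faster, and they continued this study in [6]. These findings are numerical. We know of no earlier proof of stable clustering or of chaos for (1).

In §2 we reduce the flow to an explicit map, with control of first derivatives. In §3 we construct the clustering states and derive the dependence on the parity of $N$. Chaos is treated in §4 and the response to an antigen in §5. The scope of the results is discussed in §6.

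## §2. The model with threshold as a sequence of pulses

For $K_5>K_4$, rescaling $f$, $b$ and $t$ gives $f_0=K_3=K_5-K_4=1$. We write

$$
K_1=\kappa,\quad K_2=\varepsilon,\quad K_4=r,\quad K_6=r\beta,\quad \beta=e^{-c/\varepsilon},\quad T_{um}=e^{z_m},\quad T_{up}=e^{z_p},
$$

and assume $0<T_{lm}<T_{lp}<1<T_{um}<T_{up}$. The region where all $b_k\ge\beta$ is invariant, and we work in it.

We take $\varepsilon$ small, and then $U$ large depending on $\varepsilon$. The symbol $o(1)$ refers to this iterated limit. All conditions imposed on the parameters below are strict inequalities, and the limits are locally uniform in the parameters. Each result therefore holds on an open set of parameters.

A unit is *on* when it is above the threshold and *off* otherwise. In our regime one unit, the *leader*, is on for a long time. A second unit then reaches the threshold and quickly neutralizes it. We call this event a *switching*.

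### The switching

**Lemma 1.** Let $z>0$ and $\theta=\kappa e^z\le1/4$. Consider

$$
\dot f=-\kappa fh,\qquad \dot h=b-\kappa fh,\qquad \dot b=b,\qquad (f,h,b)(0)=(e^z,1,1+\theta).
$$

Then $f$ reaches $1$ in finite time, and $h$ and $f+h$ increase until then. The value $g(z)$ of $\ln h$ at that time satisfies

$$
1-\theta\le\frac{\kappa e^{g(z)}}{\kappa+z}\le\frac1{1-\theta},\qquad |g'(z)|\le\frac2z+2\theta .\tag{2}
$$

*Proof.* The quantity $h-f-b$ is conserved. With $s=z-\ln f$ and $H=\kappa h$, we have $\dot s=H$ and

$$
H_s=1-\theta e^{-s}+\theta\,\frac{\kappa+1-e^{-s}}{H},\qquad H(0)=\kappa .
$$

Hence $H_s\ge1-\theta$ and $H\ge(1-\theta)(\kappa+s)$. Substituting the second bound gives $H_s\le1/(1-\theta)$. At $s=z$ we obtain the first estimate. Also $\frac{d}{dt}(f+h)=h(H_s-\kappa f)\ge h(1-2\theta)>0$.

The derivative $J=\partial_zH$ at fixed $s$ satisfies $J(0)=0$ and

$$
J_s=(H_s-1)-\theta(\kappa+1-e^{-s})J/H^2 .
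$$

Thus $|J|\le4\theta s/3$. The second estimate follows from $g'=(H_s+J)/H$ at $s=z$. ∎

### The pulse map

Let $i$ be the leader. We use the coordinates

$$
y=\ln f_i,\qquad x_k=\varepsilon\ln b_k\ \ (\text{all }k),\qquad \varphi_k=\varepsilon^2f_k\ \ (k\ne i).
$$

The *branch* $i\to j$ is the motion computed as if all units other than $i$ and $j$ were invisible. Unit $j$ becomes visible when $f_j$ reaches $1$ from below; this is the switching time. The branch ends when $f_i$ falls to $1$, and $j$ is then the leader. For a branch we allow initial values $0\le f_k\le3$ for $k\neq i$.

For $k\ne i$ put

$$
B_k=(1+r)\beta+(b_k-\beta)e^{-r(y-z_p)/\varepsilon},\qquad X_k=\max\{-c,\ x_k-r(y-z_p)\},
$$

and let $z=z_p+X_j$. The limiting map is

$$
y^+=g(z),\quad x_k^+=X_k-X_j\ \ (k\ne i),\quad x_i^+=\max\{-c,\ x_i-r(y-z)\},\quad \varphi^+=0 .\tag{3}
$$

We call the data *regular* if the two entries of each maximum differ and

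$$
y>z_p,\quad g(z)>z_p,\quad 0<z<z_m,\quad e^z+1>e^{z_p},\quad \kappa e^z<\tfrac14,\quad x_i^+<0 .
$$

**Lemma 2.** The following statements hold uniformly in $N$, when $(y,x_i,x_j,x_k)$ ranges over a compact set of regular data.

(a) Where $B_k\le2B_j$ for all $k\ne i$, the branch $i\to j$ differs from (3) by $o(1)$ in $C^1$. Each output depends on at most three units, and $f_k^+\le3$ for $k\ne j$. The pulse lasts $(y-z+o(1))/\varepsilon$, and $\int f_i\,dt=(e^y-e^z+o(1))/\varepsilon$ over it.

(b) Suppose that $f_k\le1$ for all $k\ne i$, and that the data are regular for a unit with the largest $B_k$. Then the true motion follows a branch $i\to j$ with $B_j\ge(1-o(1))\max_kB_k$.

(c) While units $k$ and $l$ are both off, $b_k-b_l$ keeps its sign. If it is nonzero, the ratio $\rho_{kl}=(f_k-f_l)/(b_k-b_l)$ stays positive once it is positive. At the switching time,

$$
\rho_{kl}=\frac1{1+\kappa e^z}+o(1)+\rho_{kl}(0)\,e^{-(\delta+o(1))/\varepsilon},\tag{4}
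$$

where $\delta=\kappa(e^y-e^z)-r(y-z_p)+(z_p-z)$.

*Proof.* We first replace $Mat$ and $Prol$ by their limits as $U\to\infty$, the indicator functions of the two windows.

*One unit on.* Here $\sigma_i=0$, so $\ell=\ln f_i$ equals $y-\varepsilon t$, and $b_i$ relaxes to $\beta$ at rate $r$. Every other unit obeys the same linear equations, with $\sigma=e^\ell$. Its $f_k$ does not increase while $\ell>z_m$. For $\ell<z_m$, integration gives

$$
b_k=B_ke^{(z_p-\ell)/\varepsilon}-r\beta,\qquad f_k=B_ke^{(z_p-\ell)/\varepsilon}\,\omega(\ell)+R_k,\tag{5}
$$

where

$$
\omega(\ell)=\int_0^{(z_m-\ell)/\varepsilon}\exp\!\Big(-(1+\varepsilon)s-\kappa e^\ell\,\frac{e^{\varepsilon s}-1}{\varepsilon}\Big)ds,
$$

$$
R_k=f_k(0)\,e^{-\kappa(e^y-e^\ell)/\varepsilon-y+\ell}+O(\beta).
$$

The remainder $R_k$ and its derivatives are exponentially small in $1/\varepsilon$. By dominated convergence, $\omega\to1/(1+\kappa e^\ell)$ in $C^1$ on compact subsets of $\ell<z_m$. Also $\varepsilon\ln B_k\to X_k$ in $C^1$, because one exponential dominates $B_k$.

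The equation $f_j=1$ reads

$$
\ell=z_p+\varepsilon\ln B_j+\varepsilon\ln\omega(\ell)-\varepsilon\ln(1-R_j).
$$

By the implicit function theorem the crossing is transversal and occurs at $\ell=z+o(1)$. At that time (5) gives

$$
b_j=1+\kappa e^z+o(1),\qquad \varepsilon\ln b_k=X_k-X_j+o(1),\qquad \varepsilon\ln b_i=x_i^++o(1).
$$

All these estimates hold in $C^1$. Moreover $f_k=(B_k/B_j)(1-R_j)+R_k$ is at most $2+o(1)$, with derivatives $O(1/\varepsilon)$. So $\varphi_k=o(1)$ in $C^1$.

*Two units on.* Since $x_i^+<0$, the value $b_i$ is exponentially small. The triple $(f_i,f_j,b_j)$ therefore obeys a regular perturbation of the system in Lemma 1, for a bounded time. Thus $y^+=g(z)+o(1)$ and $x_j^+=O(\varepsilon)$ in $C^1$.

The other units have $\sigma_k=f_i+f_j>T_{up}$, so their $f_k$ decrease. Each $b_k$ with $k\ne j$, including $b_i$, is replaced by $\alpha b_k+\alpha'\beta$. The coefficients are bounded above and below by positive constants and have bounded derivatives. This changes $x_k$ by $o(1)$ in $C^1$, which proves (a).

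Formula (5) shows that the first unit to reach $1$ has a nearly maximal $B_k$. No third unit follows it, since the other $f_k$ then decrease. This proves (b).

For two off units, $b_k-b_l$ obeys a homogeneous linear equation, and

$$
\dot\rho_{kl}=Mat(\sigma)-\big(\kappa\sigma+\varepsilon+K_5Prol(\sigma)-r\big)\rho_{kl}.
$$

This gives the two sign statements, also for finite $U$. The solution with $\rho_{kl}(0)=0$ is $\omega$, and the integral of the bracket up to the switching time is $(\delta+o(1))/\varepsilon$. This proves (c).

*Finite $U$.* Fix $\varepsilon$. Along a branch, the arguments of $Mat$ and $Prol$ meet an edge of a window only when $f_i$ falls through $T_{up}$ or $T_{um}$, or when $f_j$ rises through them. Away from these events the vector field converges in $C^1$ as $U\to\infty$.

Near such an event, the velocity of the crossing variable is nonzero. It does not involve $Mat$ or $Prol$ of that variable, since no unit recognizes itself. Take the crossing variable as the independent variable. The steep functions then depend on the independent variable alone, are bounded, and converge almost everywhere. Gronwall's inequality, applied to the equation and to its variational equation, gives $C^1$ convergence of the passage.

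The crossings $f_j=1$ and $f_i=1$ are transversal, so the whole branch converges in $C^1$. Finally, for large $U$, the conditions $f_k=1$ and $\sigma_k\ge T_{up}$ still imply $\dot f_k<0$, so (b) persists. Only three units enter each estimate, which gives the uniformity in $N$. ∎

If two units reach the threshold at exactly the same time, we let the lower index win and differentiate along that branch. This affects only a null set of initial states. Indeed, $f_k$ at the switching time is strictly increasing in the initial $b_k$, and each branch is a composition of transversal flow maps.

## §3. The clustering state and the number of units

**Theorem 1.** There is an open set $\mathcal P$ of parameters, independent of $N$, with the following property. For every $N\ge3$, the network has asymptotically stable limit cycles in which long and short pulses alternate. A long pulse lasts more than twice as long as a short one.

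1. For odd $N$ there are $N!/(pq)$ such cycles, where $p=(N+1)/2$ and $q=(N-1)/2$. In each of them, $p$ units emit only long pulses and $q$ units emit only short pulses. Every choice of the $q$ units occurs.
2. For even $N$ there are $(N-1)!$ such cycles. In each of them, every unit emits long and short pulses alternately.

*Proof.* **Parameters.** Take

$$
z_p=\tfrac12,\qquad z_m=\tfrac25,\qquad r=\frac{3}{5\ln(1/\kappa)},\qquad c=z_p-\kappa^{2/3},
$$

and define successively

$$
z_L=z_p-c,\quad y_S=g(z_L),\quad \tau=r(y_S-z_p),\quad z_S=z_p-\tau,\quad y_L=g(z_S).
$$

By (2), as $\kappa\to0$,

$$
y_S=\tfrac13\ln\tfrac1\kappa+o(1),\qquad \tau\to\tfrac15,\qquad z_S\to\tfrac3{10},\qquad \kappa e^{y_L}\to\tfrac3{10},\qquad ry_L\to\tfrac35 .
$$

Put $W_L=e^{y_L}-e^{z_L}$, $W_S=e^{y_S}-e^{z_S}$ and $\delta_L=\kappa W_L-r(y_L-z_p)+c$. Then $\delta_L\to1/5$. Fix $\kappa$ so small that

$$
r(y_L-z_p)>c,\qquad (2+r)\tau<c,\qquad \delta_L>0,\qquad W_L>2W_S>0,\tag{6}
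$$

that $y_L-z_L>2(y_S-z_S)$, and that the two pulses below are regular.

**The cycle map.** Arrange the units in a queue with positions $1,\dots,N$, the leader being first. Let $\mathcal B$ be the box

$$
|y-y_L|\le\eta,\qquad |x_1|\le\eta,\qquad -c\le x_k\le\eta,\qquad 0\le f_k\le3\quad(k\ge2).
$$

Choose $\eta$ so small that on $\mathcal B$ every $X_k$ equals $-c$ and $\delta\ge3\delta_L/4$.

The branch $1\to2$ is a long pulse. By (3), its limiting image is

$$
y=y_S,\qquad x_1=-c,\qquad x_k=0\quad(k\ge2).
$$

The ratios $B_k/B_l$ tend to $1$ in this pulse. So do the ratios $b_k/b_l$ for $k,l\ge3$ at its end. Lemma 2(a) therefore also applies to the next branch $2\to3$, which is a short pulse. Its limiting image is

$$
y=y_L,\qquad x_k=0\ \ (k\ge3),\qquad x_2=-(1+r)\tau,\qquad x_1=\tau-c .\tag{7}
$$

By (6), $0>x_2>x_1$. We call these two pulses a *cycle*, and we rearrange the queue as

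$$
(1,2,3,\dots,N)\longmapsto(3,4,\dots,N,2,1).\tag{8}
$$

The resulting map $\Phi:\mathcal B\to\mathcal B$ is $o(1)$-close in $C^1$ to a constant. Each output depends on at most four units. Hence $\Phi$ is a contraction in the maximum norm, uniformly in $N$. Let $\xi^*$ be its fixed point.

**The order of the queue.** We must show that the true motion selects these branches. Call a state in $\mathcal B$ *ordered* if $f_k\le1$ for $k\ge2$ and

$$
b_k>b_l,\qquad \rho_{kl}\ge-e^{\delta_L/(2\varepsilon)}\qquad(2\le k<l\le N).
$$

From an ordered state, (4) gives $\rho_{kl}>1/2$ at the first switching time. Thus $f_2>f_3>\dots>f_N$, and unit 2 wins. At the second switching, unit 1 is excluded by Lemma 2(b). The remaining ratios are still positive, so unit 3 wins.

The new state is ordered, with strict inequalities for the ratios:

- Pairs among the old units $4,\dots,N$ keep their order and have positive ratios.
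- For an old unit $k\ge4$ and an old unit $l\in\{1,2\}$, (7) gives $b_k-b_l=e^{o(1)/\varepsilon}$. Hence $\rho_{kl}\ge-e^{o(1)/\varepsilon}$.
- For the old units 2 and 1, we have $b_2>b_1$ and $f_2=1\ge f_1$.

The point $\xi^*$ is a limit of ordered states, so it satisfies $b_2\ge\dots\ge b_N$. The last two gaps in this chain (the only gap, if $N=3$) are positive by (7). Since $\xi^*$ is fixed, every earlier gap $b_k-b_{k+1}$ is a positive multiple of $b_{k+2}-b_{k+3}$. All gaps are therefore positive.

It follows that $\xi^*$ is ordered, and so are all nearby states on the section $f_{N-1}=1$. Thus $\xi^*$ gives an asymptotically stable periodic orbit of (1). Every ordered state converges to one of its permuted copies.

**Counting.** Under (8), positions move by $1\to N$, $2\to N-1$, and $k\to k-2$ for $k\ge3$. Position 1 emits the long pulse and position 2 the short one.

For odd $N$, this permutation has two cycles: the $p$ odd positions and the $q$ even positions. Its order is $pq$, and each unit keeps its role. For even $N$ it is a single cycle of length $N$, and each unit alternates between the roles.

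Since $\xi^*$ is strictly ordered, two of the $N!$ queues give the same orbit exactly when they differ by a power of (8). This gives both counts. ∎

The parity rule thus has a simple cause. A short pulse costs a unit fewer B-cells than a long one, so the unit re-enters the queue ahead of its predecessor. This exchange preserves the roles exactly when $N$ is odd.

## §4. The chaotic state

**Theorem 2.** For every $N\ge3$ there are an open set of parameters and an open set of initial states with the following properties.

1. Every orbit is bounded and emits pulses forever. Each unit emits at least one of any $3N+1$ consecutive pulses.
2. Along every orbit, the derivative of the pulse map expands a subspace of dimension $N-2$ and contracts a complementary subspace, at uniform exponential rates. Wherever the Lyapunov spectrum exists, it has $N-2$ positive exponents, one zero exponent and $N+1$ negative exponents.
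3. The number of distinct sequences of $t$ successive leaders grows exponentially in $t$. For almost every initial state, the sequence of leaders is not eventually periodic.

For $N=3$ the spectrum is $(+,0,-,-,-,-)$, the pattern computed in [3].

The map used in the proof is a relative of the switched arrival system, whose chaotic behavior is known [7,8]. We use the method of invariant cones and increasing quadratic forms [9].

*Proof.* **Parameters.** Let $\gamma>0$ be small, depending on $N$. Choose $z_p>8/\gamma$ and $\kappa<\gamma e^{-z_p}/4$. By (2), $|g'|\le\gamma$ on $[z_p/2,z_p]$, and $Y=g(z_p)-z_p$ is positive. Next take $r$ small, and set

$$
\Delta=rY,\qquad z_m=z_p-\Delta/2,\qquad c=1.
$$

Write $u_k=-x_k$. Let $\mathcal C$ be the box

$$
|y-g(z_p)|\le Y/10,\quad |u_i|\le\Delta/10,\quad -\Delta/10\le u_k\le2\Delta,\quad 0\le f_k\le1\quad(k\ne i).
$$

On $\mathcal C$, the quantity $m=z_p-z=u_j+r(y-z_p)$ lies in $[0.8\Delta,3.1\Delta]$. For small $r$ the data are regular, and (3) becomes

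$$
y^+=g(z_p-m),\qquad u_k^+=u_k-u_j\ \ (k\ne i),\qquad u_i^+=u_i+r(y-z_p)+rm .\tag{9}
$$

In particular, $|y^+-g(z_p)|<Y/20$ and $0.7\Delta<u_i^+<1.3\Delta$.

By Lemma 2(b), the true successor $j$ satisfies $u_j\le u_k+\varepsilon\ln(3/2)$ for all $k\ne i$. These inequalities define a convex subset of $\mathcal C$, on which Lemma 2(a) applies.

**Recurrence.** Start in the interior of $\mathcal C$, with $0<u_k<1.5\Delta$ for $k\ne i$. As long as the orbit stays in $\mathcal C$, all off units have $u_k\ge-o(1)$.

During any $N$ consecutive pulses, some unit leaves the lead and is selected again. By (9), the successive values of $u_j$ over these pulses add up to at least $0.6\Delta$. An off unit with $u_k\le1.5\Delta+o(1)$ is therefore selected within $n_0=3N$ pulses, and meanwhile its $u_k$ increases by at most $o(1)$. After its own pulse it has $u_k<1.3\Delta+o(1)$. By induction the orbit never leaves $\mathcal C$. This proves 1.

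**An invariant cone.** Write a tangent vector as $\xi=(v,w,\zeta)$, where

$$
v=(du_k)_{k\ne i},\qquad w=r\,dy,\qquad \zeta=(du_i,d\varphi).
$$

Put $\mu=v_j$. The derivative of (9) subtracts $\mu$ from every entry of $v$ and replaces the resulting zero by $\chi$, where

$$
\chi=r\mu+(1+r)w+du_i,\qquad w^+=-rg'(z)(\mu+w),\qquad \zeta^+=0 .\tag{10}
$$

Let $\bar v$ be the mean of the $N-1$ entries of $v$, and let $V=\sum_k(v_k-\bar v)^2$. Then

$$
\big|\sqrt{V^+}-\sqrt V\big|\le|\chi|,\qquad |v^+|_\infty\le|\chi|+\sqrt{2V^+}.\tag{11}
$$

Define the cone $\mathcal K$ by

$$
|v|_\infty\le3\sqrt V,\qquad |w|\le5\gamma r\sqrt V,\qquad |\zeta|_\infty\le r^2\sqrt V .
$$

In $\mathcal K$ we have $|\chi-r\mu|\le(10\gamma r+r^2)\sqrt V$, and so $|\chi|\le4r\sqrt V$. Equations (10) and (11) give $|v^+|_\infty\le2\sqrt{V^+}$ and $|w^+|\le4\gamma r\sqrt{V^+}$. Thus $\mathcal K$ is strictly invariant.

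**Expansion.** We have the identities

$$
V^+=V+2\chi(\mu-\bar v)+\frac{N-2}{N-1}\chi^2,\qquad \bar v^+=\bar v-\mu+\frac{\chi}{N-1}.
$$

The form $Q=V-r\bar v^2$ satisfies $V/2\le Q\le V$ in $\mathcal K$. Substituting the estimate for $\chi$ gives

$$
Q^+-Q=r\mu^2+O\big((\gamma r+r^2)V\big),\tag{12}
$$

with an absolute constant in the error term.

Every initial off unit $k$ is selected within $n_0$ pulses. If this first happens at step $t$, its initial entry is $v_k=\mu_1+\dots+\mu_t$. By the Cauchy–Schwarz inequality,

$$
V_0\le\sum_kv_k^2\le Nn_0\sum_{s=1}^{n_0}\mu_s^2 .
$$

For small $r$, (11) keeps $V$ below $2V_0$ during these steps. Summing (12), with $\gamma$ and $r$ small in terms of $N$, gives

$$
Q_{n_0}\ge\Big(1+\frac r{2Nn_0}\Big)Q_0 .\tag{13}
$$

**Contraction.** Use the norm $\|\xi\|=|v|_\infty+10|w|+10|\zeta|_\infty$, and suppose that $\xi^+\notin\mathcal K$.

If the first cone inequality fails, (11) gives $\sqrt{2V^+}\le|\chi|$. If the second fails, (10) gives $\sqrt{2V^+}\le0.3(|\mu|+|w|)$. In either case,

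$$
|v^+|_\infty\le(0.3+2r)|v|_\infty+4.3|w|+2|\zeta|_\infty ,
$$

and hence $\|\xi^+\|\le0.45\|\xi\|$ for small $r$.

**The true derivative.** By Lemma 2(a), it differs from (10) by $o(1)$. Strict invariance of $\mathcal K$ persists, and so does (13) with a smaller factor greater than $1$. The contraction persists with factor $1/2$. If the third cone inequality now fails, then $\sqrt{V^+}=o(1)\|\xi\|$, and the same bound follows.

The subspace $E=\{\bar v=0,\ w=0,\ \zeta=0\}$ lies in $\mathcal K$ and has dimension $N-2$. It is expanded at a uniform rate $\lambda>1$ per pulse.

On the $(2N-1)$-dimensional section where a pulse begins, the vectors with $V_t=0$ form a subspace of codimension at most $N-2$. Such a vector has no nonzero image in $\mathcal K$ up to time $t$, so $\|\xi_s\|\le2^{-s}\|\xi_0\|$ for $s\le t$. A convergent subsequence of these subspaces, as $t\to\infty$, gives a contracted subspace of dimension at least $N+1$. It meets $E$ only at zero, so its dimension is exactly $N+1$.

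The pulse durations are bounded above and below, and the flow direction supplies the zero exponent. This proves 2.

**The sequence of leaders.** Consider two orbits with the same leaders. The branch domains are convex, so their difference is multiplied at each step by an averaged Jacobian. This matrix is also $o(1)$-close to one of the form (10) with $|g'|\le\gamma$.

Since $\mathcal C$ is bounded, two points of a disk parallel to $E$ that share $t$ leaders are within distance $C\lambda^{-t}$. The disk therefore carries at least $C'\lambda^{(N-2)t}$ different sequences of length $t$.

An infinite sequence occupies at most one point of each such disk, so it occupies a null set by Fubini's theorem. There are only countably many eventually periodic sequences. This proves 3. ∎

## §5. The response to an antigen

We return to the parameters $\mathcal P$. As in [3], let an antigen of concentration $a$ resemble antibody $i$. It obeys

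$$
\dot a=-\kappa\sigma_ia+K_7 ,
$$

and the other units see $F=f_i+a$ in place of $f_i$.

### Case 1. A small dose

For $K_7=0$, an infinitesimal dose decays at the mean rate $\Gamma=\kappa\langle\sigma_i\rangle$. On a limit cycle of Theorem 1, let $T$ be the duration of one long and one short pulse together. Let $A_L$ and $A_S$ be the integrals of the visible concentration of the emitting unit over these pulses.

The sensitivity $\sigma_i$ is the total visible concentration minus that of unit $i$. Counting how often unit $i$ emits gives the exact formula

$$
\Gamma=\frac\kappa T\,(A_L+A_S-A^{(i)}),\qquad
A^{(i)}=\begin{cases}A_L/p&N\text{ odd, } i\text{ long-pulse},\\ A_S/q&N\text{ odd, } i\text{ short-pulse},\\ (A_L+A_S)/N&N\text{ even}.\end{cases}\tag{14}
$$

Lemma 2(a) and (6) give $A_L>2A_S$, and $p/q\le2$. So for every odd $N$, the antigen is removed strictly faster when it resembles a short-pulse unit.

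The expression $(A_L+A_S)/N$ lies strictly between $A_S/q$ and $A_L/p$, since $p+q=N$. It is what each unit contributes when the roles are shared equally.

### Case 2. A temporary invasion

**Theorem 3.** Let $N$ be odd, and start from any ordered state with $a=0$. Let $K_7$ be a constant in $[\varepsilon^3,\varepsilon^2]$ during a finite time interval containing at least two complete cycles, and zero otherwise. Then $a$ stays $O(\varepsilon)$, and the network converges to a clustering state in which $i$ is a short-pulse unit.

Thus the final state has the larger rate in (14), whatever the initial role of unit $i$ and the timing of the invasion.

*Proof.* **The pulses persist.** While $i$ is off, $\sigma_i\ge1$ and $a$ relaxes to $O(\varepsilon^2)$. Unit $i$ stays on for a time $O(1/\varepsilon)$ at most. Hence $a=O(\varepsilon)$ as long as the pulses proceed as in §3.

The sum $F$ obeys the equation of $f_i$ with the additional input $\varepsilon a+K_7=O(\varepsilon^2)$. If $i$ is the leader, this multiplies the speed of $\ln F$ by $1+O(\varepsilon)$. If $i$ is off, it adds $O(\varepsilon^2)$ in (5). During a switching it is a small regular perturbation.

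So the values in Lemma 2 remain valid up to $o(1)$, with $F$ in place of $f_i$. By induction, long and short pulses continue to alternate. The units other than $i$ remain ordered among themselves, by the argument of §3.

**During the invasion.** Consider a long pulse during which $i$ is off and the influx is present. All ratios $B_k/B_l$ are exponentially close to $1$. By (5), the values $f_k$ of the off units, including $f_i$, agree up to $o(\varepsilon^3)$ at the switching time.

On the other hand, $a$ is at least a constant times $\varepsilon^3$. So $F$ reaches the threshold first, and $i$ emits the short pulse.

Unit $i$ may emit the long pulse of the first complete cycle, but then it does not lead the second. It therefore emits the short pulse of every complete cycle from the second onward. After each such cycle the state is ordered and $i$ is in position $N-1$. Moreover $b_k-b_i=e^{o(1)/\varepsilon}$ for every off unit $k$ ahead of $i$.

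**After the invasion.** For an off unit $k$ ahead of $i$, put $\alpha_k=a/(b_k-b_i)$. Then

$$
f_k-F=(b_k-b_i)(\rho_{ki}-\alpha_k).
$$

Since $\rho_{ki}>1/2$ at the switching times, $i$ cannot overtake $k$ when $\alpha_k=o(1)$. The antigen only helps $i$ against the units behind it.

When $K_7=0$ and both units are off,

$$
\dot\alpha_k=-\big(\kappa\sigma+K_5Prol(\sigma)-r\big)\alpha_k .
$$

A long pulse multiplies $\alpha_k$ by $e^{-(\delta_L+o(1))/\varepsilon}$, and a short pulse multiplies it by $e^{-(\kappa W_S+o(1))/\varepsilon}$. Both factors are exponentially small.

Now consider the cycle in which the influx stops. There are two possibilities.

- Unit $i$ emits the short pulse. It then ends the cycle in position $N-1$, with all $\alpha_k\le e^{o(1)/\varepsilon}$.
- Unit $i$ does not emit the short pulse. Then $N\ge5$, the influx stopped before the first switching, and the unit in position 2 won it. At that time $f_2\ge F$, so $\alpha_2\le\rho_{2i}\le2$. The differences $b_k-b_i$ obey one linear equation, so their ratios are still $e^{o(1)/\varepsilon}$. Hence all $\alpha_k\le e^{o(1)/\varepsilon}$. The short pulse makes them exponentially small, and the cycle ends according to (8).

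In both cases we reach an ordered state with $K_7=0$, with $i$ in an even position, and with all $\alpha_k\le e^{o(1)/\varepsilon}$. These properties reproduce themselves. The $\alpha_k$ decrease while $i$ waits, and (7) restores their bound whenever $i$ emits. The queue therefore follows (8) forever.

Finally, $a\to0$. The cycle map differs from the contraction $\Phi$ by a quantity that tends uniformly to zero with $a$. So the orbit converges to a limit cycle of Theorem 1, and $i$ occupies only even positions in it. ∎

## §6. Summary and discussions

We reduced the network with threshold to the map (3), uniformly in the number of units. The clustering states and their dependence on parity, seen in [3] for $N\le10$, now hold for all $N$ on one open set of parameters. Their number grows factorially with $N$.

For odd $N$, these states act as memories in a precise sense. A temporary invasion leaves the network in a state with the faster response to the invading antigen. Chaos is attracting and robust for every $N\ge3$, and the number of unstable directions is $N-2$.

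Itaya and Uezu regarded an intermediate response time as an advantage of chaos. In (14), the intermediate expression comes from equal sharing of the roles, and the periodic states for even $N$ already have it.

The results have the following limits.

- They concern slow antibody decay, a weak supply of B-cells and steep response functions. We do not claim that the parameter sets contain the values simulated in [3].
- Other attractors may coexist with those constructed here. In particular, our states for even $N$ in Theorem 1 are periodic, whereas those reported in [3] are chaotic.
- Theorems 1 and 2 use different parameter sets, and the second depends on $N$. We have not compared chaotic and clustering responses at the same parameters.
- The threshold is used to separate nearly simultaneous switchings, so the models without threshold are not covered.

## References

[1] N. K. Jerne, Ann. Immunol. (Inst. Pasteur) **125C** (1974), 373.

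[2] F. J. Varela and A. Coutinho, Immunol. Today **12** (1991), 159.

[3] S. Itaya and T. Uezu, *Analysis of immune network dynamical system model with small number of degrees of freedom*, arXiv:nlin/0002033.

[4] H. Bersini and V. Calenbuhr, J. Theor. Biol. **188** (1997), 187.

[5] R. J. De Boer, A. S. Perelson and I. G. Kevrekidis, Bull. Math. Biol. **55** (1993), 745 and 781.

[6] S. Itaya and T. Uezu, *Response to invasion by antigen and effects of threshold in an immune network dynamical system model with a small number of degrees of freedom*, arXiv:cond-mat/0106649.

[7] C. Chase, J. Serrano and P. J. Ramadge, IEEE Trans. Automat. Control **38** (1993), 70.

[8] T. Schürmann and I. Hoffmann, J. Phys. A **28** (1995), 5033.

[9] M. Wojtkowski, Ergodic Theory Dynam. Systems **5** (1985), 145.
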